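\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Radon{\mathcal R}
\def\Mod{\mathscr M}
\def\PW{\mathsf{PW}}
\def\Bern{\mathscr B}
\def\G{\mathcal G}
\def\X{\mathcal X}
\def\OF{\mathsf{OF}}
\def\T{\mathrm T}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\def\bfx{\mathbf x}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\vol}{vol}

\title{The Modulo Radon Transform under Bounded Noise:\\
Sharp Sampling Conditions and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

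\begin{document}
\maketitle

\begin{abstract}
The Modulo Radon Transform (MRT) of Beckmann, Bhandari and Krahmer records tomographic projections modulo $2\lambda$, so that a detector of small range can image an object of high dynamic range. Their recovery theorems treat noiseless data sampled $\pi\e$ times faster than the Nyquist rate. Later work reaches the Nyquist rate without noise, but at a fixed noise level the known worst-case conditions ask for an oversampling factor that grows like a power of the dynamic range. We show that the true growth is logarithmic. For projections bounded by $\beta$ and noise bounded by $\delta$, the critical oversampling factor is
\[
1+(1+o(1))\,\frac{\log(\beta/\lambda)}{\log(\lambda/\delta)}
\]
as both logarithms tend to infinity. On the algorithmic side, we attain this rate with an explicit finite prediction filter. On the converse side, we show that at slower rates there are images which no method can tell from an empty scanner, even if all angles are measured. For finitely many samples that end inside the folded region, our necessary and sufficient conditions agree up to an absolute constant. For semi-discrete data they agree up to the square root of a logarithm.
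\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A Brief History of the Modulo Radon Transform}

A detector that saturates loses information. Unlimited Sampling, introduced by Bhandari, Krahmer and Raskar \cite{BKR17,BKR21}, avoids this loss by folding a signal into $[-\lambda,\lambda)$ before it is recorded and undoing the folds afterwards. Beckmann, Bhandari and Krahmer \cite{BBK} carried the idea over to high dynamic range (HDR) tomography by composing the Radon transform with the modulo operation.

Their main result \cite[Theorem~3.1]{BBK} states that an integrable image of bandwidth $\Omega$ can be computed from its MRT, sampled with radial spacing $\T$ at all angles, if $\T<1/(\Omega\e)$. A companion result \cite[Theorem~3.5]{BBK} unfolds finitely many samples under the same condition. In terms of the oversampling factor $\OF=\pi/(\T\Omega)$, both require $\OF>\pi\e$, and both assume exact data. The effect of bounded noise and the trade-off between sampling rate and dynamic range are listed in \cite{BBK} as open questions. We address them here.

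\subsection{Towards Noise-Robust HDR Tomography}

Let $\beta$ bound the amplitude of the projections and let $\delta$ bound the noise in each sample. Rounding the folded values to $q$ bits, for instance, gives $\delta=2^{-q}\lambda$.

\subsubsection*{Limitations of Difference-Based Recovery}

The algorithms of \cite{BBK} use finite differences of order $N$, which can amplify noise by $2^N$. By \cite[Theorem~3]{BKR21}, such a method tolerates $\delta<\frac\lambda4(2\beta/\lambda)^{-1/j}$ if $\OF\ge2^j\pi\e$. The best condition of this type known to us is due to Yan et al.\ \cite[Theorem~1]{Yan} and reads
\begin{equation}\label{eq:yan}
(\T\Omega)^N\beta+2^N\delta<\lambda .
\end{equation}
It forces $N<\log_2(\lambda/\delta)$ and $\OF>\pi(\beta/\lambda)^{1/N}$. It therefore never reaches $\OF\le\pi$, and at a fixed noise level its cost is a power of the dynamic range $\beta/\lambda$.

\subsubsection*{Recent Advances: Prediction and Stability}

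Without noise, every $\OF>1$ suffices. Romanov and Ordentlich \cite{RO} proved this for univariate signals by predicting each sample from its predecessors with a Chebyshev filter. They point out that quantization noise breaks this filter, and that its in-band and out-of-band gains would have to be balanced. For the MRT, Beckmann, Bhandari and Iske \cite{BBI} give a noiseless guarantee at any $\OF>1$ for a Fourier-domain method.

The work closest to ours is that of Ordentlich et al.\ \cite{OTHSW}. For a stationary Gaussian input and independent uniform quantization noise, they use a balanced predictor to unfold a sample with high probability, at a bit rate near the rate-distortion bound. The exponents in our conditions are the ones suggested by their stochastic model, but their guarantee does not cover every signal and every bounded noise sequence. Romero and Shafkulovska \cite{RS} recently showed, through a shortest vector problem, that folded sampling is unstable without an a priori bound. They also proved Lipschitz stability on energy-bounded sets, with a constant that is not made explicit. To our knowledge, no matching necessary and sufficient conditions on $\OF$, $\beta$, $\lambda$ and $\delta$ have been given.

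\subsubsection*{Our Approach}

Put $\alpha=1/\OF$. For $\alpha<1$, our results are expressed through
\[
V=\beta^\alpha\delta^{1-\alpha}
\qquad\text{and}\qquad
\Lambda=V\,\Bigl(1+\frac{\sin(\pi\alpha)}{\pi}\log\frac\beta\delta\Bigr)^{1/2}.
\]
\begin{enumerate}
\item If $\Lambda\le\lambda/20$, an explicit algorithm removes all folds, both from semi-discrete data and from finitely many samples. Letting $\delta\to0$ gives exact recovery for all $\T<\pi/\Omega$.
\item If $\Lambda\ge500\lambda$, no method solves the finite-sample problem of \cite[Theorem~3.5]{BBK} in the presence of noise. So $\Lambda$ is the right quantity for that problem, including its square root.
\item If $V\ge20^\alpha\lambda$, no method succeeds even with all radial samples at all angles.
\item For every $\delta<\lambda/2$, an oversampling factor of order $\log(\beta/\lambda)$ suffices. For $\delta\ge\lambda/2$, none does.
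\end{enumerate}
In particular, the largest tolerable noise level at a fixed $\OF>1$ is $\lambda(\lambda/\beta)^{1/(\OF-1)+o(1)}$ as $\beta/\lambda\to\infty$. The exponent provided by \cite{BKR21} decreases only like $1/\log\OF$.

The predict-and-unfold recursion that we use is taken from \cite{OTHSW,RO}, and the idea of a causal filter with a two-level gain is described in \cite[Section~I]{RO}. The filter behind the fourth item is due to G\"unt\"urk \cite{Gun}, who designed it for one-bit quantization. Our contributions are an explicit finite filter whose worst-case error has the optimal order, and the two converse results. We do not close the gap between $V$ and $\Lambda$ for semi-discrete data.

\subsection{Scope and Organization of this Paper}

Section~\ref{sec:model} fixes the noise model and shows in Theorem~\ref{thm:ghost} when an image is not identifiable. Section~\ref{sec:recon} contains the recovery guarantees: Theorem~\ref{thm:semi} for semi-discrete data, Theorem~\ref{thm:finite} with its converse for finitely many samples, and Proposition~\ref{prop:large} for large noise. In Section~\ref{sec:tight} we combine these results to locate the critical oversampling factor. Section~\ref{sec:concl} states what remains open.

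\section{The Modulo Radon Transform with Bounded Noise}\label{sec:model}

All signals and images are real-valued, $\log$ is the natural logarithm and $\sinc(t)=\sin(t)/t$. We write $\widehat g(\omega)=\int g(t)\e^{-\ii\omega t}\dd t$, and likewise in two dimensions. The Paley--Wiener space $\PW_\Omega$ consists of the $g\in L^2(\R)$ with $\widehat g$ supported in $[-\Omega,\Omega]$. Its members are continuous and vanish at infinity. The Bernstein space $\Bern^1_\Omega(\R^2)$ consists of the $f\in L^1(\R^2)$ with $\widehat f$ supported in the disc of radius $\Omega$.

For $\boldsymbol\theta=(\cos\theta,\sin\theta)$, let $\Radon_\theta f(t)$ be the integral of $f$ over the line $\langle\bfx,\boldsymbol\theta\rangle=t$. The Fourier Slice Theorem \cite{Nat} gives $\widehat{\Radon_\theta f}(\omega)=\widehat f(\omega\boldsymbol\theta)$, so $\Radon_\theta f\in\PW_\Omega$ for $f\in\Bern^1_\Omega(\R^2)$. The MRT of $f$ is $\Mod_\lambda(\Radon_\theta f)$, where
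\[
\Mod_\lambda(t)=t-2\lambda\Bigl\lfloor\frac{t+\lambda}{2\lambda}\Bigr\rfloor .
\]
Note that $|\Mod_\lambda(t)|$ is the distance from $t$ to $2\lambda\Z$.

\subsection{Measurement Model}

Throughout, $0<\delta<\lambda<\beta$. We set $\alpha=\T\Omega/\pi$ and $L=\log(\beta/\delta)$, and for $0<a<1$ we define
\[
V(a)=\beta^a\delta^{1-a}=\delta\,\e^{aL},
\qquad
\Lambda(a)=V(a)\Bigl(1+\frac L\pi\sin(\pi a)\Bigr)^{1/2}.
\]
Our classes of projections and images are
\[
\G=\{g\in\PW_\Omega \mid \|g\|_\infty\le\beta\},
\qquad
\X=\{f\in\Bern^1_\Omega(\R^2)\mid \Radon_\theta f\in\G\text{ for all }\theta\}.
\]
A projection $g\in\G$ is observed through
\begin{equation}\label{eq:data}
y[k]=\Mod_\lambda(g(k\T))+e[k],\qquad |e[k]|\le\delta,
\end{equation}
for $k$ in an index set $I\subseteq\Z$, with no further assumption on $e$. To \emph{unfold} the data means to compute $g(k\T)+e[k]$, which is what a detector of unlimited range would have recorded with the same noise. A class \emph{can be unfolded} if a single map does this for all its members and all $e$. The \emph{semi-discrete data} of $f\in\X$ are the values \eqref{eq:data} with $g=\Radon_\theta f$ and noise $e_\theta$, for all $k\in\Z$ and $\theta\in[0,\pi)$.

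\begin{definition}[Ghost]
A function $g\in\G$ is a \emph{ghost} on $I$ if $|\Mod_\lambda(g(k\T))|\le2\delta$ for all $k\in I$ and $\Mod_\lambda(g(k_0\T))\ne g(k_0\T)$ for some $k_0\in I$.
\end{definition}

A class that contains $0$ and a ghost $g$ cannot be unfolded. Indeed, the data $y[k]=\frac12\Mod_\lambda(g(k\T))$ arise from $0$ with $e=y$ and from $g$ with $e=-y$, and the two unfolded sequences differ at $k_0$. Since $|g(k_0\T)|\ge2\lambda-2\delta$, every estimate of this sample has a worst-case error of at least $\lambda-\delta$.

\subsection{Semi-discrete Non-identifiability}

Without noise, the semi-discrete data determine $f$ whenever $\alpha<1$ \cite[Theorem~2.7]{BBK}. We now show how much noise destroys this property. The images we construct are radial, so the redundancy between different angles is of no help.

\begin{theorem}[Existence of ghost images]\label{thm:ghost}
Assume one of the following:
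\[
\text{\rm(a) } \alpha<1 \text{ and } V(\alpha)\ge20^\alpha\lambda;\qquad
\text{\rm(b) } \alpha\ge1 \text{ and } \beta\ge4\lambda;\qquad
\text{\rm(c) } \delta\ge\lambda/2 .
\]
Then there is a radial $f\in\X$ whose projection $\Radon_\theta f$, which does not depend on $\theta$, is a ghost on $\Z$. In particular, $\X$ cannot be unfolded from semi-discrete data.
\end{theorem}

We build the ghosts from the kernel
\[
\varphi(s)=\frac1{2\pi}\int_{-\pi}^{\pi}\cos^2(\omega/2)\,\e^{\ii s\omega}\dd\omega=\frac{\sin(\pi s)}{2\pi s(1-s^2)} .
\]
It satisfies $\|\varphi\|_\infty=\varphi(0)=\frac12$ and $\varphi(\pm1)=\frac14$, and it vanishes at all other integers.

\begin{lemma}\label{lem:kernel}
For all $s\in\R$ we have $\sum_{j\in\Z}|\varphi(s-j)|\le\frac65$. Moreover, if $0<c\le\Omega/\pi$ and $g$ is an even finite linear combination of the functions $\varphi(ct-j)$, $j\in\Z$, then there is a radial $f\in\Bern^1_\Omega(\R^2)$ with $\Radon_\theta f=g$ for all $\theta$.
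\end{lemma}

\begin{proof}
Poisson summation gives $\sum_j\varphi(s-j)=1$. As $\varphi\ge0$ on $[-2,2]$,
\[
\sum_j|\varphi(s-j)|\le1+2\sum_{|s-j|\ge2}|\varphi(s-j)|
\le1+\frac2\pi\sum_{n\ge2}\frac1{n(n^2-1)}=1+\frac1{2\pi}<\frac65 .
\]
Next, $\widehat g$ is real, even and supported in $[-\Omega,\Omega]$, and it has a Lipschitz derivative. In particular $\widehat g\,'(0)=0$. Hence $\widehat f(\xi)=\widehat g(\|\xi\|_2)$ has compact support and a Lipschitz gradient, so it belongs to the Sobolev space $H^2(\R^2)$. Thus $(1+\|\bfx\|_2^2)f\in L^2(\R^2)$, and $f\in L^1(\R^2)$ by the Cauchy--Schwarz inequality. The Fourier Slice Theorem gives $\Radon_\theta f=g$.
\end{proof}

The main case is a volume argument in the tradition of Minkowski and Blichfeldt. It uses the isodiametric inequality \cite[Section~2.2]{EG}: a set of diameter at most $2R$ in $\R^d$ has at most the volume of a ball of radius $R$. That volume is at most $(2\pi\e R^2/d)^{d/2}$.

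\begin{proof}[Proof of Theorem~\ref{thm:ghost}]
It suffices to find a ghost of the form described in Lemma~\ref{lem:kernel}. In case (b) take $8\lambda\varphi(t/\T)$, whose samples lie in $2\lambda\Z$. In case (c) take $2\beta\varphi(\Omega t/\pi)$, and note that $|\Mod_\lambda|\le\lambda\le2\delta$.

In case (a) we rescale so that $\T=1$ and $\Omega=\pi\alpha$. For $d\in\N$ and $x\in\R^d$ put
\[
G_x(s)=\sum_{j=1}^dx_j\bigl(\varphi(s-j)+\varphi(s+j)\bigr),\qquad g_x(t)=G_x(\alpha t).
\]
Then $g_x\in\PW_\Omega$ is even and $\|g_x\|_\infty\le\frac65\|x\|_\infty$. For $|s|\ge d+2$ the cubic decay of $\varphi$ gives $|G_x(s)|\le C\|x\|_\infty(|s|-d)^{-2}$ with an absolute constant $C$. Hence there is $D\ge2$, independent of $d$, such that $n=\lceil(d+D)/\alpha\rceil$ satisfies
\begin{equation}\label{eq:tail}
\sum_{|k|>n}|g_x(k)|^2\le\delta^2\qquad\text{whenever }\|x\|_\infty\le\beta .
\end{equation}
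For $v=(v_0,\dots,v_n)\in[-\lambda,\lambda)^{n+1}$ let
\[
Q_v=\bigl\{x\in[0,\tfrac56\beta]^d \bigm| |\Mod_\lambda(g_x(k)-v_k)|\le\delta\text{ for }0\le k\le n\bigr\}.
\]
Each $x$ in the cube lies in $Q_v$ for a fraction $(\delta/\lambda)^{n+1}$ of all $v$. By Fubini's theorem we can fix $v$ with
\begin{equation}\label{eq:vol}
\vol(Q_v)\ge(\tfrac56\beta)^d(\delta/\lambda)^{n+1}.
\end{equation}
Let $z$ be the difference of two points of $Q_v$. Then $g_z\in\G$. By the definition of $Q_v$, evenness and \eqref{eq:tail}, we have $|\Mod_\lambda(g_z(k))|\le2\delta$ for all $k\in\Z$.

Suppose that no such $g_z$ is a ghost, for any $d$. Then $|g_z(k)|\le2\delta$ for all $k$, and \eqref{eq:tail} gives $\sum_k|g_z(k)|^2\le8\delta^2(n+1)$. Both $g_z$ and $G_z$ lie in $\PW_\pi$, so Shannon's sampling theorem yields
\[
\sum_{k\in\Z}|g_z(k)|^2=\int_\R|g_z|^2=\frac1\alpha\int_\R|G_z|^2=\frac1\alpha\sum_{i\in\Z}|G_z(i)|^2
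\ge\frac2\alpha\sum_{i=1}^d|G_z(i+1)|^2 .
\]
Here $G_z(i+1)=\frac14z_i+\frac12z_{i+1}+\frac14z_{i+2}=:(Pz)_i$, where $z_j=0$ for $j>d$. The matrix $P$ is triangular with $\det P=4^{-d}$, and we have shown that $PQ_v$ has diameter at most $2\delta\sqrt{\alpha(n+1)}$. The isodiametric inequality and \eqref{eq:vol} imply
\[
\Bigl(\frac{5\beta}{24}\Bigr)^d\Bigl(\frac\delta\lambda\Bigr)^{n+1}\le\Bigl(\frac{2\pi\e\,\delta^2\alpha(n+1)}d\Bigr)^{d/2}.
\]
We take $d$-th roots and let $d\to\infty$. Since $(n+1)/d\to1/\alpha$, we obtain
\[
\beta(\delta/\lambda)^{1/\alpha}\le\tfrac{24}5\sqrt{2\pi\e}\;\delta<20\,\delta .
\]
This says $V(\alpha)<20^\alpha\lambda$ and contradicts (a).
\end{proof}

In X-ray tomography the image has compact support, and one folds the filtered projections $p_\theta=\Phi_\Omega*\Radon_\theta f$, where $\Phi_\Omega(t)=\sin(\Omega t)/(\pi t)$ \cite{BBK}. The obstruction persists in that model.

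\begin{corollary}[Ghosts in the unit disc]
Fix $\alpha<1$ and $\delta<\lambda/2$ with $V(\alpha)>20^\alpha\lambda$. For all sufficiently large $\Omega$ and $\T=\pi\alpha/\Omega$, there is a bounded radial $f$ supported in the unit disc such that $p_\theta$ is a ghost on $\Z$ and $|p_\theta(t)|<\lambda$ for $|t|>1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ghost}(a) with $\T=1$ and slightly smaller values of $\beta$ and $\delta$. This gives a bounded radial image $f_1$ whose projection $g$ has a sample of modulus greater than $\lambda$. Let $f_R$ agree with $f_1$ on the disc of radius $R$ and vanish elsewhere. Then
\[
\|\Phi_{\pi\alpha}*\Radon_\theta f_R-g\|_\infty\le\alpha\|f_R-f_1\|_{L^1}\longrightarrow0\qquad(R\to\infty).
\]
So we can fix $R$ such that $p=\Phi_{\pi\alpha}*\Radon_\theta f_R$ is a ghost for the original $\beta$ and $\delta$. The image $f(\bfx)=\T^{-1}f_R(\bfx/\T)$ is supported in the disc of radius $R\T$ and has $p_\theta(t)=p(t/\T)$. Since $p$ vanishes at infinity, the claim follows for small $\T$.
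\end{proof}

\section{Reconstruction Schemes}\label{sec:recon}

As in \cite{BBK}, we first unfold each projection and then apply filtered back projection (FBP). For the first step we use the recursion of \cite{OTHSW,RO}, stated as Algorithm~\ref{alg}. It costs $O(N)$ operations per sample.

\begin{algorithm}[ht]
\caption{Unfolding by prediction}\label{alg}
\begin{algorithmic}[1]
\REQUIRE data $y[k]$ for $-K'\le k\le K$, real filter $h[0],\dots,h[N]$ with $h[0]=1$
\STATE $\tilde y[k]=y[k]$ for $k=-K',\dots,-K'+N-1$
\FOR{$k=-K'+N,\dots,K$}
\STATE $z=-\sum_{j=1}^Nh[j]\,\tilde y[k-j]$
\STATE $\tilde y[k]=z+\Mod_\lambda(y[k]-z)$
\ENDFOR
\ENSURE unfolded data $\tilde y$
\end{algorithmic}
\end{algorithm}

We call $h$ \emph{admissible} if $E(h)<\lambda$, where
\[
E(h)=\sup\Bigl\{\Bigl|\sum_{j=0}^Nh[j]\bigl(g((k-j)\T)+e[k-j]\bigr)\Bigr|\Bigm| g\in\G,\ \|e\|_\infty\le\delta,\ k\in\Z\Bigr\}.
\]

\begin{lemma}\label{lem:recursion}
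Let $h$ be admissible and let $g\in\G$ satisfy $|g(k\T)|<\lambda$ for $-K'\le k<-K'+N$. Then Algorithm~\ref{alg}, applied to \eqref{eq:data}, returns $\tilde y[k]=g(k\T)+e[k]$ for all $k$.
\end{lemma}

\begin{proof}
The first $N$ samples are not folded, so the claim holds for them. If it holds before index $k$, then $|g(k\T)+e[k]-z|\le E(h)<\lambda$. This number is congruent to $y[k]-z$ modulo $2\lambda$, so it equals $\Mod_\lambda(y[k]-z)$.
\end{proof}

\subsection{Recovery from Semi-Discrete MRT Samples}

For $0<a<1$, $\omega_0=\pi a$ and $\tau\in\R$ we define, with principal branches,
\begin{equation}\label{eq:H}
H_{a,\tau}(z)=(1-\e^{\ii\omega_0}z)^{1-\ii\tau}(1-\e^{-\ii\omega_0}z)^{1+\ii\tau}=\sum_{j\ge0}c_jz^j,\qquad|z|<1 .
\end{equation}
This is the generating function of the Meixner--Pollaczek polynomials \cite[Section~9.7]{KLS}, with their order parameter continued to $-1$. Logarithmic differentiation shows that the coefficients are real and can be computed from $c_{-1}=0$, $c_0=1$ and
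\[
(j+1)c_{j+1}=2\bigl((j-1)\cos\omega_0-\tau\sin\omega_0\bigr)c_j-(j-3)c_{j-1}.
\]
Given $N\in\N$, we set $m=\lceil L\rceil$, $a=\alpha+m/N$ and $\tau=L/\pi$. Provided that $a<1$, our filter is
\begin{equation}\label{eq:filter}
h[j]=c_j\,\sinc(\pi j/N)^m,\qquad 0\le j\le N .
\end{equation}

\begin{theorem}[Robust recovery from semi-discrete data]\label{thm:semi}
Let $\T<\pi/\Omega$ and
\begin{equation}\label{eq:suff}
\Lambda(\alpha)\le\lambda/20 .
\end{equation}
Then the filter \eqref{eq:filter} with $N=2\lceil L\rceil^2$ is well-defined and admissible. For every $f\in\X$ and every $\theta$, Algorithm~\ref{alg} with $K=\infty$ returns $\Radon_\theta f(k\T)+e_\theta[k]$ as soon as $K'$ is large enough. Letting $K'\to\infty$ therefore unfolds $\X$. If the noise is zero, $f$ is recovered exactly.
\end{theorem}

We need two lemmas. The first describes $H_{a,\tau}$ on the unit circle.

\begin{lemma}\label{lem:boundary}
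The function $H_{a,\tau}$ extends continuously to $|z|\le1$. For $\omega\in[-\pi,\pi]\setminus\{\pm\omega_0\}$,
\[
\e^{-\ii\omega}H_{a,\tau}(\e^{\ii\omega})=2A(\omega)(\cos\omega-\cos\omega_0)\,\e^{-\ii\phi(\omega)},
\qquad
A(\omega)=\begin{cases}\e^{-\pi\tau(1-a)}&\text{for }|\omega|<\omega_0,\\ \e^{\pi\tau a}&\text{for }|\omega|>\omega_0,\end{cases}
\]
where
\[
\phi(\omega)=\tau\log\Bigl|\frac{\sin((\omega+\omega_0)/2)}{\sin((\omega-\omega_0)/2)}\Bigr|,
\qquad
\phi'(\omega)=\frac{\tau\sin\omega_0}{\cos\omega-\cos\omega_0}.
\]
\end{lemma}

\begin{proof}
The numbers $w_\pm=1-\e^{\pm\ii\omega_0}z$ have non-negative real part for $|z|\le1$. Hence $w_+^{-\ii\tau}w_-^{\ii\tau}$ is bounded, and it is continuous except where $w_+w_-=0$. This gives the continuity of $H_{a,\tau}$. For $z=\e^{\ii\omega}$ we have $w_+w_-=2\e^{\ii\omega}(\cos\omega-\cos\omega_0)$ and
\[
w_+^{-\ii\tau}w_-^{\ii\tau}=\e^{-\ii\phi(\omega)}\,\e^{\tau(\arg w_+-\arg w_-)} .
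\]
Since $\arg(1-\e^{\ii s})=(s-\pi)/2$ for $0<s<2\pi$, the difference of the arguments equals $\omega_0-\pi$ for $|\omega|<\omega_0$, and it equals $\omega_0$ on the complementary arc. The formula for $\phi'$ follows by differentiation.
\end{proof}

The second lemma bounds the worst-case prediction error. Its first step is the classical argument of Carlson and Beurling for estimating an $\ell^1$-norm.

\begin{lemma}\label{lem:predict}
If $a=\alpha+m/N<1$, the filter \eqref{eq:filter} satisfies $E(h)\le8(1+\delta/\beta)\Lambda(a)$.
\end{lemma}

\begin{proof}
Split $\e^{-\ii\omega}H_{a,\tau}(\e^{\ii\omega})=U_0(\omega)+U_1(\omega)$, where $U_0$ vanishes for $|\omega|\ge\omega_0$ and $U_1$ vanishes for $|\omega|\le\omega_0$. Put $x=\tau\sin\omega_0$ and $b=1+x$. Since $\pi\tau=L$, we have $\beta A=V(a)$ for $|\omega|<\omega_0$ and $\delta A=V(a)$ for $|\omega|>\omega_0$. For $\omega\ne\pm\omega_0$, Lemma~\ref{lem:boundary} thus gives
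\begin{align*}
\beta^2|U_0|^2+\delta^2|U_1|^2&=4V(a)^2(\cos\omega-\cos\omega_0)^2,\\
\beta^2|U_0'|^2+\delta^2|U_1'|^2&=4V(a)^2(\sin^2\omega+x^2).
\end{align*}
In particular, $U_0$ and $U_1$ are periodic Lipschitz functions. The mean values of the right-hand sides are at most $6V(a)^2$ and $4b^2V(a)^2$. Write $U_\ell(\omega)=\sum_{j\in\Z}u_\ell[j]\e^{\ii(j-1)\omega}$. By Parseval's identity,
\[
\sum_{j\in\Z}\bigl(b^2+(j-1)^2\bigr)\bigl(\beta^2|u_0[j]|^2+\delta^2|u_1[j]|^2\bigr)\le10\,b^2V(a)^2 .
\]
As $\sum_{j\in\Z}(b^2+j^2)^{-1}=\frac\pi b\coth(\pi b)$ and $20\pi\coth\pi<64$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:l1}
\beta\|u_0\|_1+\delta\|u_1\|_1\le\bigl(20\pi\coth(\pi b)\,b\bigr)^{1/2}V(a)\le8\Lambda(a).
\end{equation}
Note also that $u_0[j]+u_1[j]$ equals $c_j$ for $j\ge0$ and vanishes for $j<0$.

Now fix $g$, $e$ and $k$. Let $w(t)=\sinc(\pi t/N)^m$ and $G(t)=w(t)\,g((k-t)\T)$. The two factors of $G$ have bandwidths $\pi m/N$ and $\pi\alpha$, so $G\in\PW_{\omega_0}$. Therefore
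\[
\sum_{j\in\Z}u_1[j]G(j)=\frac1{2\pi}\int_{-\omega_0}^{\omega_0}\widehat G(\omega)\,\e^{\ii\omega}U_1(\omega)\dd\omega=0,
\]
and consequently $|\sum_{j\ge0}c_jG(j)|=|\sum_ju_0[j]G(j)|\le\beta\|u_0\|_1$. The sum in the definition of $E(h)$ equals
\[
\sum_{j\ge0}c_jG(j)+\sum_{j=0}^Nc_jw(j)e[k-j]-\sum_{j>N}c_jG(j).
\]
For $j>N$ we have $|G(j)|\le\pi^{-m}\beta\le\delta$. So the last two sums together have modulus at most $\delta\sum_j|c_j|\le\delta\|u_0\|_1+\delta\|u_1\|_1$. Thus $E(h)\le(\beta+\delta)\|u_0\|_1+\delta\|u_1\|_1$, and \eqref{eq:l1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Condition \eqref{eq:suff} gives $\delta\le V(\alpha)\le\beta/20$, and hence $(1-\alpha)L\ge\log20$. The choice $N=2m^2$ gives $(a-\alpha)L\le\frac12$, so $a<1$. It also gives
\[
V(a)\le\e^{1/2}V(\alpha),\qquad 1+\frac L\pi\sin(\pi a)\le\frac32+\frac L\pi\sin(\pi\alpha).
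\]
By Lemma~\ref{lem:predict},
\[
E(h)\le8\cdot\tfrac{21}{20}\cdot(\tfrac32\e)^{1/2}\,\Lambda(\alpha)<17\,\Lambda(\alpha)<\lambda .
\]
Since $\Radon_\theta f$ vanishes at infinity, Lemma~\ref{lem:recursion} applies for all large $K'$. If the noise is zero, the unfolded samples give $\Radon_\theta f$ by Shannon's formula. FBP with the Ram-Lak filter of bandwidth $\Omega$ then returns $f$, as in \cite[Section~3.1]{BBK}.
\end{proof}

For every $\alpha<1$ we have $\Lambda(\alpha)\to0$ as $\delta\to0$. Thus Theorem~\ref{thm:semi} contains exact recovery from noiseless data for all $\T<\pi/\Omega$. If the noise enters before the folding, the same proof applies once the first $N$ samples have modulus below $\lambda-\delta$.

\subsection{Recovery from Finitely Many MRT Samples}

Following \cite{BBK}, we say that $g$ has \emph{compact $\lambda$-exceedance} with parameter $\rho>0$ if $|g(t)|<\lambda$ for $|t|>\rho$. Let $\G_\rho$ be the set of such $g\in\G$. In \cite[Theorem~3.5]{BBK}, the samples with $|k|\le K$ are recovered from data on $-K'\le k\le K$. The window extends beyond the folded region on the left, and it may end inside that region on the right. For this problem we determine the recovery condition up to an absolute constant.

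\begin{theorem}[Sharp sampling theorem for compact $\lambda$-exceedance]\label{thm:finite}
Let $\T<\pi/\Omega$ and $K\in\N$.
\begin{enumerate}
\item[\rm(i)] Let $\Lambda(\alpha)\le\lambda/20$, $N=2\lceil L\rceil^2$ and $K'\ge\max\{K,\rho\T^{-1}+N\}$. Then Algorithm~\ref{alg} with the filter \eqref{eq:filter} unfolds the data of every $g\in\G_\rho$.
\item[\rm(ii)] Let $\Lambda(\alpha)\ge500\lambda$. There is $D>0$, depending only on $\alpha,\beta,\lambda,\delta$, such that for $\rho\ge(K+D)\T$ the class $\G_\rho$ contains a ghost on $\{k\le K\}$ with $k_0=K$. Hence no method unfolds $\G_\rho$, however large $K'$ is.
\end{enumerate}
\end{theorem}

For the converse we use van der Corput's lemma in the following form.

\begin{lemma}[{\cite[Chapter~VIII, Section~1.2]{Stein}}]\label{lem:vdc}
Let $\Psi$ and $\psi$ be smooth on $[s_1,s_2]$, where $\Psi$ is real and $|\Psi''|\ge\mu>0$. Then
\[
\Bigl|\int_{s_1}^{s_2}\e^{\ii\Psi}\psi\Bigr|\le8\mu^{-1/2}\Bigl(|\psi(s_2)|+\int_{s_1}^{s_2}|\psi'|\Bigr).
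\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In (i), the filter is admissible by Theorem~\ref{thm:semi}, and the first $N$ indices satisfy $k\T<-\rho$. So Lemma~\ref{lem:recursion} applies.

For (ii), put $\omega_0=\pi\alpha$, $\tau=L/\pi$, $x=\tau\sin\omega_0$ and $\psi(\omega)=\cos\omega-\cos\omega_0$. We reverse the sign of $\tau$ in \eqref{eq:H} and consider
\[
F(z)=V(\alpha)(1-z^2)H_{\alpha,-\tau}(z).
\]
With $\phi$ as in Lemma~\ref{lem:boundary} for the parameters $\alpha$ and $\tau$, that lemma gives
\[
F(\e^{\ii\omega})=-4\ii\,B(\omega)\sin\omega\;\psi(\omega)\,\e^{\ii(\phi(\omega)+2\omega)},
\]
where $B=\beta$ for $|\omega|<\omega_0$ and $B=\delta$ for $|\omega|>\omega_0$. Define
\[
G_0(t)=\frac1{2\pi}\int_{|\omega|<\omega_0}F(\e^{\ii\omega})\e^{-\ii t\omega}\dd\omega,
\qquad
G_1(t)=\frac1{2\pi}\int_{\omega_0<|\omega|<\pi}F(\e^{\ii\omega})\e^{-\ii t\omega}\dd\omega .
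\]
Both functions are real because $F$ has real Taylor coefficients, and $G_0\in\PW_{\omega_0}$. Since $F$ is holomorphic in the disc and continuous up to the boundary,
\begin{equation}\label{eq:causal}
G_0(0)+G_1(0)=V(\alpha),\qquad G_0(k)+G_1(k)=0\quad\text{for all integers }k<0 .
\end{equation}

To bound $G_0$ and $G_1$, let $I$ be one of the four intervals into which $0$ and $\pm\omega_0$ divide $(-\pi,\pi)$, and set
\[
J_I=\int_I\sin\omega\;\psi(\omega)\,\e^{\ii\Psi(\omega)}\dd\omega,\qquad\Psi(\omega)=\phi(\omega)+(2-t)\omega .
\]
On $I$ the function $\psi$ is monotone, and its modulus and total variation are at most $2$. Moreover, $|\Psi''|=x|\sin\omega|/\psi^2\ge x|\sin\omega|/4$. For $0<s<1$ the set $I_s=\{\omega\in I\mid|\sin\omega|>s\}$ is an interval or empty. Applying Lemma~\ref{lem:vdc} on its compact subintervals and passing to the limit, we get
\[
\Bigl|\int_{I_s}\psi\,\e^{\ii\Psi}\Bigr|\le64(xs)^{-1/2}.
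\]
As $\sin\omega$ has constant sign on $I$, we have $J_I=\pm\int_0^1\int_{I_s}\psi\,\e^{\ii\Psi}\dd\omega\dd s$, so $|J_I|\le128x^{-1/2}$. Trivially also $|J_I|\le4$. Hence $(1+x)|J_I|^2\le4^2+128^2$. Each of $G_0$ and $G_1$ consists of two such integrals, multiplied by a factor of modulus $2\beta/\pi$ and $2\delta/\pi$, respectively. We conclude that
\begin{equation}\label{eq:sup}
\|G_0\|_\infty\le\frac{164\,\beta}{\sqrt{1+x}},\qquad\|G_1\|_\infty\le\frac{164\,\delta}{\sqrt{1+x}} .
\end{equation}

Let $G=\sqrt{1+x}\,G_0/164$. By \eqref{eq:causal} and \eqref{eq:sup}, we have $\|G\|_\infty\le\beta$ and $|G(k)|\le\delta$ for all integers $k<0$, while
\[
G(0)\ge\Lambda(\alpha)/164-\delta>2\lambda .
\]
Multiplying $G$ by a factor less than one, we arrange that $G(0)=2\lambda$. Choose $D$ with $|G(t)|<\lambda$ for $|t|>D$. Then $g(t)=G(t/\T-K)$ lies in $\G_\rho$ for $\rho\ge(K+D)\T$, and it is the required ghost.
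\end{proof}

\subsubsection*{A Note on Sample Sizes and FBP Errors}

The number $N=2\lceil\log(\beta/\delta)\rceil^2$ of additional samples does not depend on $K$ or $\Omega$. It can be lowered at some cost in noise tolerance. By Lemma~\ref{lem:predict}, any $N$ works for which $a=\alpha+\lceil L\rceil/N$ satisfies $a<1$ and $16\Lambda(a)\le\lambda$.

Part (i) of Theorem~\ref{thm:finite} applies, angle by angle, to the filtered projections $p_\theta$ of a compactly supported image, provided that $p_\theta\in\G_\rho$. Its output is exactly $p_\theta(k\T)+e_\theta[k]$. The subsequent discrete FBP therefore produces the same image as it would for an unsaturated conventional detector with the same noise.

\subsection{Recovery at Large Noise Levels}

Condition \eqref{eq:suff} requires $\delta<\lambda/20$. The remaining noise levels are covered by the sparse filters of G\"unt\"urk \cite{Gun}. The filter estimates below are essentially his, and we include their short derivation.

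\begin{proposition}\label{prop:large}
Let $\delta<\lambda/2$ and
\[
\OF\ge\frac{35\lambda}{\lambda-2\delta}\Bigl\lceil\log\frac\beta\lambda\Bigr\rceil .
\]
Then there is an explicit admissible filter. With this filter and its length $N$, the recovery statements of Theorems~\ref{thm:semi} and \ref{thm:finite}{\rm(i)} hold.
\end{proposition}

\begin{proof}
Put $\epsilon=1-2\delta/\lambda$, $\sigma=\lceil10/\epsilon\rceil$ and $n=\lceil\log(\beta/\lambda)\rceil$. Since $\sigma\le11/\epsilon$ and $11\pi<35$, we have $\sigma n\T\Omega\le1$. For $0\le j<n$ let
\[
\nu_j=1+\sigma j^2,\qquad d_j=\prod_{0\le i<n,\ i\ne j}\frac{\nu_i}{\nu_i-\nu_j}.
\]
We set $N=\nu_{n-1}$, $h[0]=1$ and $h[\nu_j]=-d_j$, and we let all other entries be zero. With $s=\pi/\sqrt\sigma<1$, let
\[
S=\prod_{i\ge1}\Bigl(1+\frac1{\sigma i^2}\Bigr)=\frac{\sinh s}{s}.
\]
Then $|d_0|\le S$, and for $j\ge1$,
\[
|d_j|\le\frac S{\nu_j}\prod_{1\le i<n,\ i\ne j}\frac{i^2}{|i^2-j^2|}
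=\frac S{\nu_j}\cdot\frac{2((n-1)!)^2}{(n-1-j)!\,(n-1+j)!}\le\frac{2S}{\nu_j}.
\]
Hence $\sum_j|d_j|\le S\sum_{j\in\Z}(1+\sigma j^2)^{-1}=\cosh s\le1+5.4/\sigma$.

The $d_j$ are the weights of Lagrange extrapolation from the nodes $-\nu_j$ to $0$. We combine the remainder formula with Bernstein's inequality $\|g^{(n)}\|_\infty\le\Omega^n\beta$ and with $n!\le\e\,n^{n+1}\e^{-n}$ to get
\[
\Bigl|\sum_{j=0}^Nh[j]g((k-j)\T)\Bigr|\le\frac{\beta(\T\Omega)^n}{n!}\prod_{j<n}\nu_j
\le\frac{S\beta}\sigma(\sigma\T\Omega)^n\frac{n!}{n^2}\le\frac{\e S}\sigma\,\beta\e^{-n}\le\frac{3.2\lambda}\sigma .
\]
Thus $E(h)\le2\delta+(5.4\delta+3.2\lambda)/\sigma<2\delta+\epsilon\lambda=\lambda$, and Lemma~\ref{lem:recursion} applies as before.
\end{proof}

\section{Tightness of the Sampling Guarantees}\label{sec:tight}

By scaling, whether $\X$ can be unfolded from semi-discrete data depends only on $\OF$, $\beta/\lambda$ and $\delta/\lambda$. For fixed $\T$ the class $\X$ grows with $\Omega$, so failure at one value of $\OF$ implies failure at all smaller values. Let $\OF^*$ be the infimum of the oversampling factors at which $\X$ can be unfolded. Similarly, for fixed $\OF$, let $\delta^*$ be the supremum of the noise levels at which it can be unfolded. We write
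\[
r=\log(\beta/\lambda),\qquad b=\log(\lambda/\delta),\qquad \mu=\min\{r,b\},\qquad \eta=4+\tfrac12\log(1+\mu).
\]

\begin{corollary}[Critical oversampling factor and noise level]\label{cor:critical}
The following hold.
\begin{enumerate}
\item[\rm(i)] If $r>\log20$ and $b>\eta$, then
\[
\frac{r-\log20}b\le\OF^*-1\le\frac{r+\eta}{b-\eta}.
\]
In particular, $\OF^*-1=\frac rb\bigl(1+O(\frac{\log\mu}\mu)\bigr)$ as $\mu\to\infty$.
\item[\rm(ii)] There are absolute constants $c,C>0$ with $c\,r/b\le\OF^*-1\le C\,r/b$ for all $\beta\ge40\lambda$ and $\delta\le\lambda/4$.
\item[\rm(iii)] For fixed $\OF>1$ there are $c,C>0$ such that, for all large $\beta/\lambda$,
\[
c\,\Bigl(\frac\lambda\beta\Bigr)^{\frac1{\OF-1}}\Bigl(\log\frac\beta\lambda\Bigr)^{-\frac{\OF}{2(\OF-1)}}\le\frac{\delta^*}\lambda\le C\,\Bigl(\frac\lambda\beta\Bigr)^{\frac1{\OF-1}}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
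We have $L=r+b$ and $V(\alpha)=\lambda\e^{\alpha L-b}$. If $r>\log20$, the value $\alpha=b/(L-\log20)$ is less than $1$ and satisfies $V(\alpha)=20^\alpha\lambda$. Theorem~\ref{thm:ghost} then gives the lower bound in (i), for every $b>0$.

For the upper bound take $\alpha=(b-\eta)/L$. Then
\[
1+\frac L\pi\sin(\pi\alpha)\le1+L\min\{\alpha,1-\alpha\}\le1+\mu+\eta\le5(1+\mu).
\]
So $\Lambda(\alpha)\le\sqrt5\,\e^{-4}\lambda<\lambda/20$, and Theorem~\ref{thm:semi} applies.

In (ii), the lower bound follows from the one just proved, because $r\ge\log40$. If $b\ge11$, then $\eta\le b/2$ and $\eta\le2r$, so (i) gives $\OF^*-1\le6r/b$. If $b<11$, Proposition~\ref{prop:large} gives $\OF^*\le70\lceil r\rceil\le1540\,r/b$.

In (iii), note that $\alpha/(1-\alpha)=1/(\OF-1)$. The value $\delta=\lambda(20\lambda/\beta)^{1/(\OF-1)}$ satisfies $V(\alpha)=20^\alpha\lambda$, which proves the upper bound. If $\delta/\lambda$ equals the stated lower bound, then $V(\alpha)=c^{1-\alpha}r^{-1/2}\lambda$, and $1+L\le2r/(1-\alpha)$ for large $r$. Hence \eqref{eq:suff} holds if $c$ is small enough.
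\end{proof}

As an example, take the dynamic range $\beta/\lambda=1000$ and a $12$-bit detector, so that $\delta/\lambda=2^{-12}$. Condition \eqref{eq:yan} needs $\OF>6.2$. Condition \eqref{eq:suff} holds at $\OF=3.4$, and by Theorem~\ref{thm:ghost} no method tolerates this noise level at $\OF\le1.47$.

\section{Conclusions and Looking Ahead}\label{sec:concl}

We have identified how sampling rate, dynamic range and worst-case noise limit one another in modulo tomography. The critical oversampling factor is asymptotic to $\log(\beta/\delta)/\log(\lambda/\delta)$. In other words, the $\log_2(\lambda/\delta)$ bits recorded per sample must add up, over one Nyquist interval, to the $\log_2(\beta/\delta)$ bits of an unfolded sample, and asymptotically nothing more is needed.

\subsection*{Open Questions}

\subsubsection*{Theoretical Considerations}
\begin{itemize}
\item The Last Logarithm. For semi-discrete data, $\Lambda(\alpha)\le\lambda/20$ is sufficient and $V(\alpha)<20^\alpha\lambda$ is necessary. One would like to know whether $V(\alpha)\le c\lambda$ suffices for an absolute constant $c$. We have neither proved nor disproved this. By Theorem~\ref{thm:finite}(ii), it fails for every method that unfolds each sample of a projection from that sample and the earlier ones alone. A proof would have to use the later samples as well.
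\item Noise Close to $\lambda/2$. The limit $\delta<\lambda/2$ is exact, and so is the logarithmic dependence on $\beta/\lambda$. We do not know whether the factor $\lambda/(\lambda-2\delta)$ in Proposition~\ref{prop:large} has the optimal order.
\end{itemize}

\subsubsection*{Practical Considerations}
\begin{itemize}
\item Constants and Filter Length. We have not optimized the numerical constants, and we do not claim that $N=2\lceil L\rceil^2$ is minimal. Our results are analytical, and the filter \eqref{eq:filter} has yet to be tested on hardware data.
\end{itemize}

\end{document}
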